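\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Reconstruction of Mixtures from Prefix/Suffix Compositions: List Capacity, Explicit Codes and Optimal Error-Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A mass spectrometer that reads a mixture of polymers reports the pooled compositions of their prefixes and suffixes. Gabrys, Pattabiraman and Milenkovic constructed binary codes of rate $1/h$ for which this pool identifies any mixture of at most $h$ codestrings. We show that when a short list of candidate mixtures is allowed, the optimal rate is $(\kappa+o(1))\sqrt{\log_2h/h}$. The constant $\kappa$ is defined by linear programs on lattice paths and satisfies $0.849<\kappa\le1$. For unique reconstruction, the leading constant lies between $\kappa/\sqrt2$ and $\kappa$, and the lower bound is attained by codes that correct an asymptotically maximal number of missing and substituted masses. We also give explicit codes with this error tolerance, a rate of optimal order and, for fixed $h$, near-linear decoding time. Finally, we show that the largest code of length $n$ that identifies mixtures of arbitrary size has $(\frac14+o(1))n^2\log_2n$ strings.
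\end{abstract}

\section{Introduction}

\IEEEPARstart{S}{ynthetic} polymers can store data by using two monomers of different masses for the two bits. They are read by tandem mass spectrometry, which cuts the molecules and weighs the pieces. The mass of a piece gives its \emph{composition}, that is, its numbers of zeros and ones. Reconstruction of one string from the compositions of all its substrings was studied by Acharya et al.~\cite{ADMOP}, and codes for that model were designed in~\cite{PGM}.

Gabrys, Pattabiraman and Milenkovic~\cite{GPM} introduced a model in which each molecule is cut once and several strings are read together. They call a code an \emph{$h$-multicomposition ($h$-MC) code} if every set of at most $h$ codestrings is determined by the pooled compositions of its prefixes and suffixes. Their main theorem gives $h$-MC codes of rate approaching $1/h$, while their upper bound exceeds $1/2$ for every $h$. Their decoder reduces the pool to the real-valued sum of the strings, which are taken from a binary $B_h$ code. Random $B_h$ codes reach the rate $(1+o(1))\frac{\log h}{4h}$, and no $B_h$ code exceeds $(1+o(1))\frac{\log h}{2h}$~\cite{DR,Poltyrev}; see also~\cite{Gu}, which treats list decoding of sums. All logarithms in this paper are binary, except for $\ln$.

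In later work, Ye and Elishco~\cite{YE} characterized the single strings that can be recovered from prefix-suffix compositions, and Yang and Chen~\cite{YC} treated multisets of strings of equal weight. Chen~\cite{Chen} encoded $h$ strings jointly at rate $1/(h+1)$, and extended this scheme to correct a linear number of errors efficiently.

Here we study the leading term of the optimal rate. Let $R_L(n,h)$ be the largest rate of a code of length $n$ in which every pool arises from at most $L$ sets of at most $h$ codestrings, so that $L=1$ gives $h$-MC codes. Our main result identifies a constant $\kappa\in[1/\sqrt{2\ln2},\,1]$ such that, for each fixed integer $d\ge1$ and $L=2^{d-1}$,
\begin{equation}\label{eq:main}
\Big(\kappa\sqrt{\tfrac{d}{d+1}}-o(1)\Big)\sqrt{\frac{\log h}{h}}
\;\le\;R_L(n,h)\;\le\;\big(\kappa+o(1)\big)\sqrt{\frac{\log h}{h}}
\end{equation}
as $h\to\infty$ and $n/\sqrt{h\log h}\to\infty$. Thus $\kappa$ is the exact constant for list reconstruction, and it is approached with lists whose size depends on neither $n$ nor $h$. For $h$-MC codes and large $h$, the rate $1/h$ improves to $0.6\sqrt{\log h/h}$. The two bounds for $h$-MC codes differ by a factor of $\sqrt2$, which we have not been able to remove. When the size of the mixture is unrestricted, we do obtain the exact asymptotics for unique reconstruction.

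Our second result concerns errors and complexity. The $h$-MC codes in~\eqref{eq:main} can also correct $e_1$ missing and $e_2$ substituted compositions whenever $e_1+2e_2\le(2-\epsilon)n$, and the factor $2$ in this threshold is best possible. At the cost of a factor of order $\epsilon^2$ in the rate, the codes can be made explicit and efficiently decodable. For fixed large $h$, this answers the question in~\cite{GPM} about efficient correction of mass substitutions in mixtures.

Section~\ref{sec:prelim} sets up the notation and defines $\kappa$. Sections~\ref{sec:lower} and~\ref{sec:upper} prove the lower and upper bounds. Section~\ref{sec:ecc} treats errors and explicit codes, and Section~\ref{sec:open} lists the remaining questions.

\section{Problem Statement and Preliminaries}\label{sec:prelim}

We identify the composition of a string of length $t$ and weight $w$ with the \emph{point} $(t,w)$. For $S\subseteq\{0,1\}^n$, the \emph{pool} $\cM(S)$ is the multiset of the $2n|S|$ compositions of the nonempty prefixes and suffixes of the strings in $S$. We regard it as a vector of multiplicities. A code $C\subseteq\{0,1\}^n$ is an \emph{$(h,L)$-MC code} if at most $L$ sets $S\subseteq C$ with $|S|\le h$ share any one pool. Its rate is $\frac1n\log|C|$.

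Let $w_t(x)$ be the weight of the first $t$ bits of $x$. The points $(t,w_t(x))$, $t\ge0$, form a lattice path whose edges are labeled by the bits of $x$. Let $\chi(x)=(\chi_v(x))_v$ be the indicator vector of the points of this path with $t\ge1$, and put $\chi(S)=\sum_{x\in S}\chi(x)$. If all strings have the same known weight, then $\chi(S)$ determines $\cM(S)$. For a set $A$ of strings, $E(A)$ denotes the set of edges used by their paths.

\begin{example}
The sets $\{1001,0110\}$ and $\{1010,0101\}$ have the same pool, because each uses the same eight edges once. The set $\{1100,0011\}$ has the same real-valued sum $1111$, but its pool is different, since it contains the point $(2,2)$.
\end{example}

A pool carries more information when its paths are spread out. A good code should therefore not put many strings on few edges. For $\eta>0$, let $Z(m,\eta)$ be the largest total mass of a nonnegative measure $\mu$ on $\{0,1\}^m$ that is supported on strings of a single weight and satisfies
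\begin{equation}\label{eq:lp}
\mu(A)\le2^{\eta|E(A)|/2}\qquad\text{for all }A\subseteq\{0,1\}^m .
\end{equation}
We call such a measure \emph{feasible}, and define
\[
z(\eta)=\sup_{m\ge1}\frac{\log Z(m,\eta)}{m},\qquad
\kappa=\limsup_{\eta\to0}\frac{z(\eta)}{2\sqrt\eta}.
\]

\begin{claim}\label{cl:Z}
The supremum defining $z(\eta)$ is a limit, and for every $m$,
\[
2^{mz(\eta)}/(m+1)\le Z(m,\eta)\le2^{mz(\eta)}.
\]
\end{claim}
\begin{IEEEproof}
We omit $\eta$ from the notation. Suppose that the first $m$ bits of all strings in $A$ have the same weight, and let $A_1,A_2$ be the sets of first and second parts. Then $|E(A)|=|E(A_1)|+|E(A_2)|$. Products of feasible measures are therefore feasible, so $Z(m+m')\ge Z(m)Z(m')$. The limit exists by Fekete's lemma.

Now take an optimal measure for length $m+m'$. Losing a factor of at most $m+1$, restrict it to a measure $\mu$ under which the first $m$ bits have a fixed weight. For each set $A_1$ of first parts of that weight, the measure $A_2\mapsto2^{-\eta|E(A_1)|/2}\mu(A_1\times A_2)$ is feasible, so its mass is at most $Z(m')$. This says that the first marginal of $\mu$, divided by $Z(m')$, is feasible. Hence $Z(m+m')\le(m+1)Z(m)Z(m')$. Iterating gives $Z(jm)\le((m+1)Z(m))^j$, and we let $j\to\infty$.
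\end{IEEEproof}

The upper bound in the next lemma is the classical covering of Lipschitz functions due to Kolmogorov and Tikhomirov~\cite{KT}.

\begin{lemma}\label{lem:kappa}
We have $1/\sqrt{2\ln2}\le\kappa\le1$. In particular, $\kappa>0.849$ and $\kappa/\sqrt2>0.6$.
\end{lemma}
\begin{IEEEproof}
In this proof a point has coordinates $(i,j)$, its numbers of zeros and ones. Tile the points by $a\times a$ boxes. A path of length $m$ visits at most $m/a+1$ boxes, and there are at most $2^{m/a+1}$ possible sequences of boxes. The paths that follow one sequence use at most $2a^2(m/a+1)$ edges. By~\eqref{eq:lp}, $z(\eta)\le(1+\eta a^2)/a$. Taking $a=\lceil\eta^{-1/2}\rceil$ gives $\kappa\le1$.

For the lower bound, put $\theta=2\eta\ln2$. Let $A$ be a set of strings, each having $b$ zeros, $b$ ones and exactly $k$ runs of each symbol. Let $f_i$ be the number of $1$-edges of $E(A)$ in column $i$. Define a matrix $V_i$, indexed by $\{0,\dots,b\}$, whose $(j',j)$ entry is $1$ if $j'>j$ and all edges from $(i,j)$ to $(i,j')$ lie in $E(A)$, and is $0$ otherwise. A run of ones is a passage along one column. Hence $\theta^k|A|$ is at most the $(b,0)$ entry of $(I+\theta V_b)\cdots(I+\theta V_0)$. Since $I+\theta V_i\le\exp(\theta V_i)$ entrywise,
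\[
\theta^k|A|\le\prod_{i=0}^b\|\exp(\theta V_i)\|_2 .
\]
The matrix $V_i+V_i^{T}$ is the adjacency matrix of a disjoint union of cliques with at most $f_i+1$ vertices each, so its eigenvalues are at most $f_i$. Thus $\frac{d}{ds}\|\exp(sV_i)u\|_2^2\le f_i\|\exp(sV_i)u\|_2^2$ for every $u$, which gives $\|\exp(\theta V_i)\|_2\le\exp(\theta f_i/2)$.

The same argument applies to the $0$-edges, and one of the two labels occurs on at most half of $E(A)$. Consequently,
\[
\theta^k|A|\le\exp(\theta|E(A)|/4)=2^{\eta|E(A)|/2}.
\]
Giving mass $\theta^k$ to each string of the above kind is therefore feasible. The total mass is at least $\theta^k\binom{b-1}{k-1}^2$, which for the best $k$ is at least $\theta(1+\sqrt\theta)^{2b-2}/b^2$. Letting $b\to\infty$ yields $z(\eta)\ge\log(1+\sqrt{2\eta\ln2})$, and the result follows.
\end{IEEEproof}

\section{A Lower Bound for $(h,L)$-MC Codes}\label{sec:lower}

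We draw a path from an optimal measure, magnify it, shift its pieces at random, and round it using fair coins. The optimal measure makes it unlikely that many paths stay in a small region. The shifts spread the coins over that region, and the coins make equal pools unlikely.

Fix an integer $r\ge3$ and write $m=r^4$, $\eta=r^{-6}$ and $Z=Z(m,\eta)$. The function $z$ is nondecreasing and $(r+1)^6/r^6\to1$, so Claim~\ref{cl:Z} gives
\begin{equation}\label{eq:Zr}
\limsup_{r\to\infty}\frac{\log Z}{r}=2\kappa .
\end{equation}
Let $a$ be a multiple of $r$, to be chosen later, and let $N=a(r^4+2r^3+2)$. A random \emph{block} of length $N$ is generated in three steps.
\begin{enumerate}
\item Draw a \emph{skeleton} $u\in\{0,1\}^m$ from $\mu/Z$, where $\mu$ is optimal in~\eqref{eq:lp}. Cut it into $J=r^3$ segments of $r$ bits. Independently, draw uniform offsets $\omega_1,\dots,\omega_J\in\{0,\dots,(r-2)a-1\}$. Put $\omega_0=\omega_{J+1}=0$.
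\item Form the \emph{guide} $0=y_0,y_1,\dots,y_N$, an integer sequence with increments in $[1,r-1]$, by running through gap $0$, segment $1$, gap $1$, \dots, segment $J$, gap $J$. A skeleton bit $0$ contributes $a$ increments equal to $1$, and a skeleton bit $1$ contributes $a$ increments equal to $r-1$. Gap $j$ contributes $2a$ increments, chosen by any fixed rule, with sum $ra+\omega_{j+1}-\omega_j$. This is possible because the sum lies in $[2a,2a(r-1)]$.
\item Toss independent fair coins $\xi_1,\dots,\xi_N\in\{0,1\}$. The block is the string with prefix weights $w_t=\lfloor(y_t+\xi_t)/r\rfloor$.
\end{enumerate}
The increments of $y_t+\xi_t$ lie in $[0,r]$, so the last step defines a binary string. The value $y_N$ is a fixed multiple of $r$. Hence all blocks have the same weight $w^*=y_N/r<N$.

Call a point $(t,w)$ \emph{active} for the block if $y_t=rw-1$. In that case $w_t=w-1+\xi_t$. At all other times the coin has no effect. Put
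\[
\lambda=\frac{2^{1/r}r^2}{(r-1)(r-2)}\cdot\frac{\eta}{a^2}.
\]

\begin{lemma}\label{lem:escape}
For every finite set $T$ of points, the probability that a block has at most $a/r^2$ active points outside $T$ is at most $2^{\lambda|T|}/Z$.
\end{lemma}
\begin{IEEEproof}
Suppose that time $t$ is the $s$-th of the $a$ steps of skeleton bit $i$, and that this bit lies in segment $j$. Then
\begin{equation}\label{eq:guide}
y_t=jra+(i-1)a+(r-2)a\,w_{i-1}(u)+\omega_j+s\big(1+(r-2)u_i\big).
\end{equation}
The coefficient of $s$ is $\pm1$ modulo $r$. So these $a$ steps have exactly $a/r$ active points, which depend only on the skeleton edge and on $\omega_j$. Given $t$, $y_t$ and $u_i$, Equation~\eqref{eq:guide} determines both $w_{i-1}(u)$ and $\omega_j$. Each point is therefore active for at most two pairs (edge, offset).

Let $F_j(\omega)$ be the set of possible skeleton edges in segment $j$ that, with offset $\omega$, have at least $(1-1/r)a/r$ active points in $T$. Double counting gives $\sum_{j,\omega}|F_j(\omega)|\le2r^2|T|/((r-1)a)$. The variables $U_j=\eta|F_j(\omega_j)|/2$ are independent and satisfy
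\[
\sum_j\E U_j\le2^{-1/r}\lambda|T|,\qquad 0\le U_j\le\eta rm=1/r .
\]
In the event under consideration, every edge of $u$ belongs to $\bigcup_jF_j(\omega_j)$. Given the offsets, this has probability at most $2^{\sum_jU_j}/Z$ by~\eqref{eq:lp}. Finally, $2^{U_j}\le1+2^{1/r}U_j\ln2$, so $\prod_j\E2^{U_j}\le2^{\lambda|T|}$.
\end{IEEEproof}

Now fix $d\ge1$ and put $H=(d+1)h/d$. We choose $a$ to be the least positive multiple of $r$ for which
\begin{equation}\label{eq:a}
\lambda H\le\tfrac12(1-2/r)\log N .
\end{equation}
As $h\to\infty$, we have $\log N\sim\frac12\log H$. Hence $N=(2+o(1))r\sqrt{H/\log H}$, where first $h$ and then $r$ tends to infinity. By~\eqref{eq:Zr}, for each $\epsilon>0$ there are arbitrarily large $r$ such that, for all sufficiently large $h$,
\begin{equation}\label{eq:rate}
\frac{\log Z-3}{N}\ge\Big(\kappa\sqrt{\tfrac d{d+1}}-\frac\epsilon2\Big)\sqrt{\frac{\log h}h}.
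\end{equation}

Equal pools give linear relations among the vectors $\chi(x)$. To handle several relations together, we allow vector coefficients. A family $c_1,\dots,c_K$ of nonzero vectors in a real space of dimension at most $d$ is \emph{admissible} if its members lie on at most $3^d$ lines through the origin and every subspace $W$ contains at most $H\dim W$ members, counted with multiplicity. For strings $x_1,\dots,x_K$, let
\[
\Delta=\Big|\Big\{v:\ \sum_{i=1}^K\chi_v(x_i)\,c_i\ne0\Big\}\Big| .
\]

\begin{lemma}\label{lem:collision}
Fix $r$ and $d$, and let $h$ be sufficiently large. Let $c_1,\dots,c_K$ be admissible, with $K\ge2$. Let each of $x_1,\dots,x_K$ be a concatenation of $B\ge1$ blocks, all blocks being independent. Then
\[
\Pr\big[\Delta<(2-10/r)BN\big]\le(8/Z)^{KB}.
\]
\end{lemma}
\begin{IEEEproof}
All blocks have the same weight, so $\Delta$ is a sum of $B$ independent copies of its value $\Delta_1$ for single blocks. Put $\gamma=r^2(\log Z)/a$. Then $\lambda=O(N^{-2})$ and $\gamma=O(N^{-1})$. Here and below, implied constants depend only on $r$ and $d$.

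\emph{Step 1: the guides.} Let $\nu\ge1$ be an integer. Each point keeps a counter, initially zero, for each line spanned by some $c_i$. A line is \emph{full} at a point when its counter there equals $\nu$. Reveal the $K$ guides in order. Just before guide $i$ is revealed, let $T_i$ be the set of points at which $c_i$ lies in the span of the full lines. At each active point of guide $i$ outside $T_i$, increase the counter of the line of $c_i$ by one. Let $D_i$ be the number of these points.

At the end, let $\rho_v$ be the number of full lines at $v$, and let $k_v\le\nu$ be the largest counter at $v$. The full lines at $v$ are linearly independent by construction. If $v\in T_i$, then $c_i$ lies in their span. Admissibility thus gives
\[
\sum_i|T_i|\le\min(K,H)\sum_v\rho_v,\qquad\sum_iD_i\le3^d\sum_vk_v .
\]
By Lemma~\ref{lem:escape}, the expectation of $2^{-\lambda|T_i|-\gamma D_i}$ given the earlier guides is at most $1/Z+2^{-\gamma a/r^2}=2/Z$. Therefore
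\begin{equation}\label{eq:potential}
\E\prod_v2^{-\phi_v}\le(2/Z)^K,\qquad\text{where }\ \phi_v=\lambda\min(K,H)\rho_v+3^d\gamma k_v .
\end{equation}

\emph{Step 2: the coins.} Fix the guides. For each $t$, reveal the coins of the blocks active at $(t,w)$ in decreasing order of $w$. The vector $\sum_i\chi_v(x_i)c_i$ at $v=(t,w)$ equals an already known vector plus $\sum\xi_{i,t}c_i$, where the sum is over the blocks active at $v$.

Erd\H{o}s's form of the Littlewood--Offord inequality~\cite{Erdos} states that a combination of $k$ fair coins with nonzero real coefficients takes any given value with probability at most $\binom{k}{\lfloor k/2\rfloor}2^{-k}\le(k+1)^{-1/2}$. Apply it either to the line with the largest counter or to each of the independent full lines, conditioning on the other coins. The conditional probability that the vector at $v$ vanishes is then at most
\[
q_v=\min\big\{(k_v+1)^{-1/2},\ (\nu+1)^{-\rho_v/2}\big\}.
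\]
For any $\sigma>0$, it follows that
\begin{equation}\label{eq:coins}
\E\big[2^{-\sigma\Delta_1}\mid\text{guides}\big]\le\prod_vf_v,\qquad\text{where }\ f_v=2^{-\sigma}+(1-2^{-\sigma})q_v .
\end{equation}

\emph{Step 3: large families.} Let $K_0$ be a sufficiently large constant, and suppose that $K\ge K_0$. We choose $\nu$ and $\sigma\le K/N$ so that $f_v\le2^{-\phi_v}$ for all $v$. Both sides equal $1$ when $k_v=0$, so assume that $k_v\ge1$.

If $K\le N^{3/2}$, take $\nu=1$ and $\sigma=\min(1,K/N)$. Then $f_v\le1-\frac\sigma2(1-2^{-1/2})\le2^{-\sigma/8}$. On the other hand, $\phi_v=O(K/N^2+1/N)$, which is at most $\sigma/8$ once $K_0$ and $N$ are large.

If $K>N^{3/2}$, take $\nu=N$ and $\sigma=\sqrt N$. Since $(N+1)^{-d/2}\le q_v\le2^{-1/2}$, we have $f_v\le q_v^{1-1/r}=q_v^{1-2/r}q_v^{1/r}$ for large $N$. By concavity, $\log(1+k_v)\ge(k_v/N)\log N$. Using~\eqref{eq:a} and $\gamma=O(1/N)$, we get
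\[
-\log f_v\ge\tfrac12(1-2/r)\rho_v\log N+\frac{\log N}{2rN}\,k_v\ge\phi_v .
\]

In both cases, \eqref{eq:potential} and~\eqref{eq:coins} give $\E2^{\sigma(2N-\Delta_1)}\le(8/Z)^K$. By independence and Markov's inequality, $\Pr[\Delta\le2BN]\le(8/Z)^{KB}$.

\emph{Step 4: small families.} Suppose that $2\le K<K_0$. The gaps occupy at most $3N/r$ times. At any other time, \eqref{eq:guide} shows that the prefix weight of a block takes each value with probability at most $r/((r-2)a)\le3/a$. By Markov's inequality, except with probability $p=3rK_0^2/a$, at most $N/r$ of these times have two blocks with equal prefix weights. Each time at which all $K$ weights differ contributes at least $2$ to $\Delta_1$. So $\Delta_1\ge2(1-4/r)N$ except with probability $p$.

The probability that this inequality fails for more than $B/r$ of the $B$ copies is at most $2^Bp^{B/r}$, which is at most $Z^{-K_0B}$ for large $h$. Otherwise, $\Delta\ge2(1-4/r)(1-1/r)BN\ge(2-10/r)BN$.
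\end{IEEEproof}

We need the following collection $\mathcal F$ of admissible families, all with $K\ge2$. For $d=1$, it consists of the sequences of at most $2h$ nonzero integers from $[-h,h]$. For $d\ge2$, it consists of the admissible families obtained by reducing vectors of $\{0,\pm1\}^d$ modulo a subspace spanned by vectors of $\{0,\pm1\}^d$.

\begin{claim}\label{cl:sample}
Fix $r$ and $d$, and let $h$ be sufficiently large. For each $B\ge1$ there is a set $X$ of $\lfloor(Z/8)^B/(4h)\rfloor$ concatenations of $B$ blocks such that $\Delta\ge(2-10/r)BN$ for every family in $\mathcal F$ and all distinct $x_1,\dots,x_K\in X$.
\end{claim}
\begin{IEEEproof}
There are at most $(2h)^K$ families of length $K$ in $\mathcal F$; for $d\ge2$ this follows from the bound $3^{d^2+dK}$. Draw the strings independently. By Lemma~\ref{lem:collision}, the probability of a violation is at most $\sum_{K\ge2}2^{-K}<1$. A family of the form $(c,-c)$ shows that a sample without violations has no repeated string.
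\end{IEEEproof}

It remains to tell prefixes from suffixes. As in the Dyck string construction of~\cite{GPM}, we put ones in front and zeros at the end. For $n\ge(B+2)N$ and a concatenation $x$ of $B$ blocks, let $\hat x=1^Nx\,0^{\,n-(B+1)N}$. For a set $S$ of such concatenations, let $\hat S=\{\hat x:x\in S\}$.

\begin{claim}\label{cl:pad}
Let $v=(t,w)$, with $t\ge1$, lie on the path of some concatenation of $B$ blocks. Then the compositions $(N+t,N+w)$ and $(n-N-t,Bw^*-w)$ both have multiplicity $\chi_v(S)$ in $\cM(\hat S)$, and all these compositions are distinct. In particular,
\[
\|\cM(\hat S)-\cM(\hat S')\|_1\ge2\|\chi(S)-\chi(S')\|_1 .
\]
\end{claim}
\begin{IEEEproof}
The two compositions describe the two pieces obtained by cutting $\hat x$ at $v$. It suffices to show that, for $1\le\ell<n$, a prefix of length $\ell$ of any padded string is heavier than a suffix of length $\ell$ of any padded string. For $\ell\le N$, the weights are $\ell$ and $0$. For $N<\ell<(B+1)N$, put $j=\lfloor\ell/N\rfloor-1$. The prefix has weight at least $N+jw^*$, and the suffix has weight at most $(j+1)w^*$. For larger $\ell$, the prefix contains all the ones, while the suffix misses the first.
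\end{IEEEproof}

We can now prove the lower bound in~\eqref{eq:main}.

\begin{theorem}\label{thm:lower}
For every $d\ge1$ and $\epsilon>0$ there is an $h_0$ such that, for all $h\ge h_0$ and $n\ge h_0\sqrt{h\log h}$, there is an $(h,2^{d-1})$-MC code of length $n$ and rate at least
\[
\Big(\kappa\sqrt{\tfrac d{d+1}}-\epsilon\Big)\sqrt{\frac{\log h}h}.
\]
In particular, there is an $h$-MC code of rate at least $(\kappa/\sqrt2-\epsilon)\sqrt{\log h/h}$.
\end{theorem}
\begin{IEEEproof}
We may assume that $\epsilon<1/2$. Choose $r>5$ for which~\eqref{eq:rate} holds, let $B=\lfloor n/N\rfloor-2$, and take the code $\hat X$, with $X$ from Claim~\ref{cl:sample}. Then $\log|X|\ge n(\log Z-3)/N-O_r(\log h)$. Since $n\sqrt{\log h/h}\ge h_0\log h$, the rate is as stated when $h_0$ is large.

Suppose that more than $2^{d-1}$ subsets of size at most $h$ share a pool. An affine space of dimension $d-1$ contains at most $2^{d-1}$ binary vectors. Hence some $d+1$ of these subsets, say $S_0,\dots,S_d\subseteq X$, have affinely independent indicator vectors. For each $x$ in their union, put
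\[
c(x)=\big(1_{S_j}(x)-1_{S_0}(x)\big)_{j=1}^d\in\{0,\pm1\}^d .
\]
These vectors span $\mathbb R^d$, and there are at most $(d+1)h=dH$ of them. By Claim~\ref{cl:pad}, $\sum_x\chi_v(x)c(x)=0$ for every $v$.

Consider the proper subspaces $W$ that are spanned by some of the $c(x)$ and contain at least $H\dim W$ of them. The zero subspace is one; let $W_0$ be a maximal one. Discard the vectors in $W_0$ and reduce the others modulo $W_0$. The resulting family is nonempty, and it is admissible. Indeed, it has at most $H(d-\dim W_0)$ members, and a proper subspace of the quotient containing too many members would allow us to enlarge $W_0$.

For this family, $\Delta=0$. This is impossible, since a family with one member has $\Delta=BN$, and any other is covered by Claim~\ref{cl:sample}.
\end{IEEEproof}

\subsection{Mixtures of Arbitrary Size}

Let $M(n)$ be the largest size of a code of length $n$ that is an $h$-MC code for every $h$. We use the coin-weighing theorem of Lindstr\"om~\cite{Lindstrom} and Cantor and Mills~\cite{CM}: there are sets $D_\ell\subseteq\{0,1\}^\ell$ of size $(\frac12+o(1))\ell\log\ell$ whose subsets all have different real-valued sums.

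\begin{theorem}\label{thm:all}
We have $M(n)\ge(\frac14-o(1))n^2\log n$.
\end{theorem}
\begin{IEEEproof}
For a string $u$, let $u'$ be obtained by replacing each $0$ by $01$ and each $1$ by $10$. For $2\le k\le n-2$ and $\ell=\lfloor(n-k)/2\rfloor$, let \emph{group $k$} consist of the strings $1^ku'0^{\,n-k-2\ell}$ with $u\in D_\ell$. The code consists of all groups and their bitwise complements.

Call $2w-t$ the \emph{excess} of the composition $(t,w)$. In group $k$, suffixes have excess in $[-2,k]$ and prefixes have excess in $[0,k+1]$. Excess $k+1$ occurs exactly at the lengths $k+2j-1$ with $u_j=1$. In complemented strings, the excess never exceeds $2$. As $D_\ell$ does not contain the zero vector, all the listed strings are distinct.

Process the groups in decreasing order of $k$. After the contributions of the higher groups are removed from the pool, the compositions of excess $k+1$ give the sum of the vectors $u$ present in group $k$. This sum identifies them. The complemented groups are treated symmetrically. The size of the code is $2\sum_k|D_{\lfloor(n-k)/2\rfloor}|=(\frac14+o(1))n^2\log n$.
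\end{IEEEproof}

\section{Upper Bounds on $(h,L)$-MC Codes}\label{sec:upper}

We show that every code yields a feasible measure for~\eqref{eq:lp}. The tool is the entropy form of the variance argument of Erd\H{o}s and R\'enyi~\cite{ER}. An integer random variable of variance $s$ has entropy at most $\frac12\log(2\pi e(s+\frac1{12}))$, as one sees by adding independent uniform noise on $[0,1]$ and comparing with a Gaussian. By concavity, $u$ integer random variables whose variances sum to at most $V$ have joint entropy at most
\begin{equation}\label{eq:entropy}
\frac u2\log\Big(2\pi e\Big(\frac Vu+\frac1{12}\Big)\Big).
\end{equation}
In this section, we put
\[
\eta=\frac1{2h}\log\Big(2\pi e\Big(\sqrt h\log h+\frac1{12}\Big)\Big)=(1+o(1))\frac{\log h}{4h}.
\]

\begin{lemma}\label{lem:sub}
Let $h\ge2$, and let $A$ be a constant-weight $(h,L)$-MC code of length $n$. Then $|A|\le Q\,2^{\eta|E(A)|/2}$, where $Q=hL^{1/h}2^{\eta(1+n\sqrt h/\log h)}$.
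\end{lemma}
\begin{IEEEproof}
We may assume that $|A|\ge h$. Let $S$ be a uniformly random $h$-subset of $A$. At most $|E(A)|/2$ points have both outgoing edges in $E(A)$. For each such point $v$, let $Y_v$ count the paths of $S$ that leave $v$ by its $1$-edge. By induction on the prefix length, these counts determine $\chi(S)$, and hence $\cM(S)$. Their joint entropy is thus at least $\log\binom{|A|}h-\log L$.

Each $Y_v$ is hypergeometric, so its variance is at most its mean. The means sum to at most $hn$. Append constant variables until there are $u=\lceil|E(A)|/2+n\sqrt h/\log h\rceil$ in all. By~\eqref{eq:entropy}, the joint entropy is at most $uh\eta$. The result follows from $\binom{|A|}h\ge(|A|/h)^h$.
\end{IEEEproof}

\begin{theorem}\label{thm:upper}
For every $\epsilon>0$ there is an $h_0$ such that, for all $h\ge h_0$ and all $n$ and $L$,
\[
R_L(n,h)\le(\kappa+\epsilon)\sqrt{\frac{\log h}h}+\frac{\log(h(n+1))}n+\frac{\log L}{hn}.
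\]
\end{theorem}
\begin{IEEEproof}
As in~\cite{GPM}, pass from a code $C$ to a constant-weight subcode $C'$ with $|C'|\ge|C|/(n+1)$. Lemma~\ref{lem:sub} applies to every subset of $C'$, so giving mass $1/Q$ to each string of $C'$ is feasible. Hence $|C|\le(n+1)Q\,2^{nz(\eta)}$. By the definition of $\kappa$, we have $z(\eta)\le(\kappa+o(1))\sqrt{\log h/h}$. Finally, $\eta(1+n\sqrt h/\log h)=O(n/\sqrt h)$.
\end{IEEEproof}

For fixed $L$, the last two terms in Theorem~\ref{thm:upper} are negligible when $n/\sqrt{h\log h}\to\infty$. This completes the proof of~\eqref{eq:main}. It also gives the first of the following two sharp results.

\begin{corollary}
As $h\to\infty$ and $n\to\infty$, respectively,
\[
\sup_{L}\,\limsup_{n\to\infty}R_L(n,h)=(\kappa+o(1))\sqrt{\frac{\log h}h},
\qquad M(n)=\Big(\frac14+o(1)\Big)n^2\log n .
\]
\end{corollary}
\begin{IEEEproof}
The first statement follows from Theorems~\ref{thm:lower} and~\ref{thm:upper}. For the second, let $S$ be a uniformly random subset of a code of size $M=M(n)$ that identifies all mixtures. Then $\cM(S)$ has entropy $M$ and has $u=n(n+3)/2$ coordinates. The pool of one string has squared Euclidean norm at most $4n$, so the variances sum to at most $Mn$. By~\eqref{eq:entropy},
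\[
M\le\tfrac14n(n+3)\log\big(2\pi e(2M/n+1)\big).
\]
Substituting $M\le2^n$ on the right gives $M=O(n^3)$. A second substitution gives $M=O(n^2\log n)$, and a third gives $M\le(\frac14+o(1))n^2\log n$. Theorem~\ref{thm:all} supplies the matching lower bound.
\end{IEEEproof}

\section{Error Models and Error-Correction}\label{sec:ecc}

Both missing masses and mass-reducing substitutions are considered in~\cite{GPM}. We allow an adversary to delete $e_1$ compositions from the pool and to replace $e_2$ others by arbitrary compositions, of any lengths. We call $e_1+2e_2$ the \emph{error weight}. It bounds the $\ell_1$ distance between the pool and the received multiset $\tilde\cM$.

No code with at least two strings corrects error weight $2n$. Indeed, the pools of two single strings can be made equal by deleting $2n$ compositions from each, or by replacing $n$ in each. If the error weight is at most $\tau<2n$, then the number of strings in the mixture is $\lceil|\tilde\cM|/2n\rceil$. It then suffices that the pools of different sets of equal size be at $\ell_1$ distance greater than $2\tau$.

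\subsection{Error-Correction Without Rate Loss}

\begin{theorem}\label{thm:errors}
For every $\epsilon>0$ there is an $h_0$ such that, for all $h\ge h_0$ and $n\ge h_0\sqrt{h\log h}$, there is an $h$-MC code of length $n$ and rate at least $(\kappa/\sqrt2-\epsilon)\sqrt{\log h/h}$ that corrects error weight $(2-\epsilon)n$.
\end{theorem}
\begin{IEEEproof}
Use the code of Theorem~\ref{thm:lower} with $d=1$ and $10/r<\epsilon/2$. The difference of two distinct sets of equal size gives a family in $\mathcal F$ with entries $\pm1$. By Claims~\ref{cl:sample} and~\ref{cl:pad}, their pools are at distance at least $2(2-\epsilon/2)(n-3N)$. This exceeds $2(2-\epsilon)n$ when $h_0$ is large.
\end{IEEEproof}

\subsection{Explicit Codes with Efficient Decoding}

We use a short code from Claim~\ref{cl:sample} as an inner code. Inner decoding reveals only the multiset of outer symbols at each position. The outer code must link these symbols into words, at a rate that does not decrease with $h$. We build it by the expander-based method of Alon, Edmonds and Luby~\cite{AEL}, with a nonlinear local map. That method has been used to lift other properties of short codes, for example in~\cite{JMST}.

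Fix $\epsilon\in(0,1)$ and $h$, and put $\beta=\epsilon/4$. We use two known results.
\begin{itemize}
\item By Srivastava and Tulsiani~\cite{ST}, there is an explicit infinite family of codes $C_0\subseteq\Gamma^\ell$ over a fixed alphabet, linear over a finite field, with rate $\beta/2$ and relative distance at least $1-\beta$, having the following property. Given a list of at most $h$ symbols for each position, the number of codewords that match the lists in at least $\beta\ell$ positions is bounded independently of $\ell$. A randomized algorithm finds them in time $\tilde O(\ell)$. Interleaving a constant number of copies preserves these properties, so $|\Gamma|$ may be as large a constant as we wish.
\item By Alon~\cite{Alon}, for every fixed even $g\ge4$ and all large $\ell$, one can construct in deterministic polynomial time a $g$-regular graph on $\{1,\dots,\ell\}$ whose nontrivial eigenvalues have absolute value at most $3\sqrt g$. We fix $g$ so that $3\sqrt g\le\beta g/(4h)$.
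\end{itemize}

Given a map $\psi:\Gamma\to\Sigma^g$ and a sequence of distinct symbols $\alpha_1,\dots,\alpha_k\in\Gamma$, a \emph{repeat} is a pair $(p,s)$ such that $\psi(\alpha_p)_s=\psi(\alpha_{p'})_s$ for some $p'<p$.

\begin{claim}\label{cl:psi}
There are $\Sigma$ and $\psi$, with $g\log|\Sigma|\le(8/\beta)\log|\Gamma|+O_{h,\epsilon}(1)$, such that every sequence of $k\le2h$ distinct symbols has at most $\beta gk/8$ repeats.
\end{claim}
\begin{IEEEproof}
Let $|\Sigma|$ be the least integer with $(|\Sigma|/2h)^{\beta g/8}\ge2^{g+1}|\Gamma|$, and choose $\psi$ uniformly at random. Given the earlier values, each pair is a repeat with probability at most $2h/|\Sigma|$. A fixed sequence therefore fails with probability at most $2^{gk}(2h/|\Sigma|)^{\beta gk/8}\le(2|\Gamma|)^{-k}$. The sum over all sequences is less than one.
\end{IEEEproof}

We extend each word $x\in C_0$ as follows. Every vertex $i$ of the graph sends the $g$ coordinates of $\psi(x_i)$ to its $g$ neighbors, one to each. The \emph{extended symbol} at $j$ consists of $x_j$ and the $g$ values received by $j$, in a fixed order. It lies in $\Lambda=\Gamma\times\Sigma^g$. For large $|\Gamma|$, the extended code has rate at least $\beta^2/20$.

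\begin{lemma}\label{lem:outer}
Let $S,S'\subseteq C_0$ be different sets of the same size, at most $h$. Their multisets of extended symbols coincide in at most $\beta\ell$ positions.
\end{lemma}
\begin{IEEEproof}
After removing common words, we may assume that $S$ and $S'$ are disjoint and have size $k\ge1$. Let $P$ be the set of positions where the multisets coincide. For each $j\in P$, fix a bijection $\pi_j:S\to S'$ that preserves the extended symbol at $j$. We count the triples $(x,i,j)$ such that $x\in S$, $j\in P$, vertex $i$ is adjacent to $j$, and $x_i\ne\pi_j(x)_i$.

For $x\in S$ and $x'\in S'$, let $P_{xx'}=\{j\in P:\pi_j(x)=x'\}$. The two words differ in at least $\ell/2$ positions. By the expander mixing lemma, they account for at least $g|P_{xx'}|/2-\beta g\ell/(4h)$ triples. Summing over the $k^2$ pairs gives at least $gk|P|/2-\beta gk\ell/4$ triples.

Now fix $i$. List the symbols of $S\cup S'$ at position $i$ so that their multiplicities satisfy $m_1\ge m_2\ge\cdots$. Let $b_p$ be the number of repeats of the $p$-th symbol. In a counted triple, two different symbols agree under $\psi$ in the coordinate sent to $j$. Charge the triple to that coordinate and to the word with the later symbol. Since $\pi_j$ is a bijection, no such pair is charged twice. The number of triples with this $i$ is thus at most $\sum_pm_pb_p$. Claim~\ref{cl:psi} bounds every partial sum of the $b_p$, so summation by parts gives $\sum_pm_pb_p\le(\beta g/8)\sum_pm_p=\beta gk/4$.

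Summing over $i$ and comparing the two counts gives $|P|\le\beta\ell$.
\end{IEEEproof}

\begin{theorem}\label{thm:explicit}
For every $\epsilon\in(0,1)$ and every fixed $h\ge h_0(\epsilon)$, there is an infinite family of $h$-MC codes of rate at least $10^{-3}\epsilon^2\sqrt{\log h/h}$ that correct error weight $(2-\epsilon)n$. The codes can be constructed and encoded in deterministic polynomial time. They can be decoded by a randomized algorithm in time $\tilde O_{h,\epsilon}(n)$.
\end{theorem}
\begin{IEEEproof}
Apply Claim~\ref{cl:sample} with $d=1$ and $10/r\le\beta$. By~\eqref{eq:rate} and Lemma~\ref{lem:kappa}, for suitable $r$ and large $h$ and $|\Gamma|$, we obtain $|\Lambda|$ inner strings of length $n_0=BN\le3\sqrt{h/\log h}\,\log|\Lambda|$. Since $\mathcal F$ allows integer coefficients up to $h$, any two different \emph{multisets} of inner strings of the same size, at most $h$, have $\chi$-vectors at distance at least $(2-\beta)n_0$. The inner code and $\psi$ have constant size and are found by exhaustive search.

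Replace each extended symbol by its inner string, concatenate, and pad as in Claim~\ref{cl:pad}. The length is $n=\ell n_0+2N$. The rate is at least $(\beta^2/60-o(1))\sqrt{\log h/h}$ as $\ell\to\infty$, which gives the stated bound. By Lemma~\ref{lem:outer} and Claim~\ref{cl:pad}, the pools of different sets of equal size are at distance at least
\[
2(2-\beta)(1-\beta)\ell n_0\ge2(2-3\beta)\ell n_0 .
\]
For large $\ell$, the error weight is less than $(2-3\beta)\ell n_0$. Among sets of the correct size, the true mixture is therefore the unique one whose pool is nearest to $\tilde\cM$.

The decoder first computes the size $k$ of the mixture. Claim~\ref{cl:pad} assigns to each outer position a constant number of compositions, and these sets are disjoint for different positions. At each position, the decoder finds the $k$-multiset of inner strings that best fits the received multiplicities in $\ell_1$ distance. It can be wrong only if the error on these compositions is at least $(2-\beta)n_0$. Since $(2-3\beta)/(2-\beta)\le1-\beta$, at least $\beta\ell$ positions are decoded correctly.

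The decoder now runs list recovery for $C_0$ on the $\Gamma$-components of the decoded symbols. The output has constant size and contains every word of the mixture. Finally, the decoder encodes each $k$-subset of the output and returns the one whose pool is nearest to $\tilde\cM$. Each step takes time $\tilde O_{h,\epsilon}(n)$.
\end{IEEEproof}

\section{Open Problems}\label{sec:open}

The following questions are not settled by our methods.
\begin{itemize}
\item Can unique reconstruction reach the constant $\kappa$? We lose a factor of $\sqrt2$ because a collision involves $2h$ strings. The same effect costs random $B_h$ codes a factor of two.
\item What is the value of $\kappa$? Lemma~\ref{lem:kappa} only places it between $0.849$ and $1$.
\item Our rate bounds concern large $h$. The optimal rate for small values, including $h=2$, remains to be determined.
\item The decoder of Theorem~\ref{thm:explicit} uses exhaustive search on objects whose size grows rapidly with $h$. It would be useful to have codes of rate $\Omega(\sqrt{\log h/h})$ with running time polynomial in both $n$ and $h$.
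\end{itemize}

\end{document}
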